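\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
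\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\bts}{\boxtimes_{s}}
\newcommand{\ot}{\otimes}
\newcommand{\dd}{/\!\!/}

\begin{document}

\title{A Jordan--H\"older theorem for fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Natale proved a Jordan--H\"older theorem for finite dimensional Hopf algebras \cite{N1}, and another for weakly group-theoretical fusion categories \cite{N2}. The latter are the categories built from $\Vect$ by group extensions and Morita equivalences, and their composition factors are finite simple groups.

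For a general fusion category one would like to define composition series by means of the exact sequences of \cite{BN, EG}. Natale showed in \cite[Section 6]{N3} that the resulting factors are not unique. Every exact factorization of a finite group gives an exact sequence of fusion categories. The symmetric group of degree $6$ can be factored all the way down to groups of prime order, but it is also the product of $\mathbb{Z}/2\mathbb{Z}$ and the alternating group, which has no proper exact factorization. She asked whether composition series can be defined differently, so that the theorem holds. Here we solve this problem for all fusion categories in characteristic zero. Non-semisimple categories, which are also considered in \cite{N3}, are not treated.

The main idea comes from the work of Davydov, Nikshych, and Ostrik on the Witt group \cite{DNO}. They proved that a slightly degenerate braided fusion category without non-trivial Tannakian subcategories is, in a unique way, the tensor product over $\sVec$ of a pointed category and of so-called \emph{s-simple} categories. They attribute the statement to Drinfeld. In \cite{DNO} it is applied after all \'etale algebras have been removed. From a Drinfeld center $\Z(\B)$ this process leaves nothing. We stop earlier and remove only Tannakian subcategories. What remains of $\Z(\B)\bt\sVec$ does not depend on any choices, and its s-simple factors are the missing composition factors of $\B$.

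Thus a fusion category $\B$ has composition factors of two kinds. Undoing group extensions up to Morita equivalence for as long as possible, one obtains a list of finite simple groups and a remainder $\B^\red$. Both the list and the Morita class of $\B^\red$ are invariants of $\B$ (Theorem~\ref{JH}). The factors of the second kind are the s-simple categories just mentioned. We call their formal sum the \emph{divisor} $\dv(\B)$. It has the following properties.
\begin{enumerate}
\item It is a complete invariant of the Morita class of $\B^\red$. In other words, two fusion categories have the same divisor exactly when they are connected by a chain of Morita equivalences and group extensions (Corollary~\ref{complete fusion}). We call such categories \emph{isogenous}.
\item It is additive in exact sequences. More generally, if $\B=\A\C$ is the product of any two fusion subcategories, then
\begin{equation}\label{intro additivity}
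\dv(\B)+\dv(\A\cap\C)=\dv(\A)+\dv(\C),
\end{equation}
see Theorem~\ref{additivity}. Every Morita invariant that is additive in exact sequences and group extensions is a function of the divisor and the Frobenius--Perron dimension (Corollary~\ref{universal}).
\item The group $\mathsf{I}$ generated by the isogeny classes of fusion categories and the free abelian group $\Div$ on the s-simple categories fit into an exact sequence
\begin{equation}\label{intro sequence}
0\to\mathsf{I}\xrightarrow{\ \dv\ }\Div\to s\W/s\W_{pt}\to 0,
\end{equation}
where $s\W$ is the Witt group of \cite{DNO} and $s\W_{pt}$ is its pointed part (Theorem~\ref{class group}).
\end{enumerate}
By \eqref{intro sequence}, s-simple categories play the role of prime ideals, fusion categories that of principal ideals, and the Witt group that of the class group. Ideal factors cannot be avoided: factorization into fusion categories is not unique even up to isogeny.

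Let us compare this with earlier work. When $\B^\red=\Vect$, Theorem~\ref{JH} is the theorem of \cite{N2}. Its braided version is related to the uniqueness of the core \cite[Section 5]{DGNO}, which concerns a single reduction along a maximal Tannakian subcategory, and to the radical studied in \cite{GN}. For \emph{exact} factorizations ($\A\cap\C=\Vect$), results of M\"uller, Pe\~na Pollastri, and Plavnik \cite{MPP} and of Etingof, Nikshych, and Ostrik \cite{ENO2} show that repeated passage to the adjoint subcategory ends at a Deligne product. Once the divisor is available, this gives another proof of the exact case of \eqref{intro additivity}. It also answers Gelaki's question \cite{G} whether an exact product of weakly group-theoretical categories is weakly group-theoretical. These results depend on the simplicity of $X\ot Y$ for simple $X\in\A$ and $Y\in\C$, which fails for general factorizations. Our argument takes place in the center and gives the same conclusion for every factorization (Corollary~\ref{products}).

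The paper is arranged in the following way.

Section~\ref{Preliminaries} states the results that we use, including the two theorems of \cite{DNO} on which our proofs rest.

In Section~\ref{Series} we define composition series and prove their uniqueness.

The divisor is constructed in Section~\ref{Divisor}, and its additivity is proved in Section~\ref{Additivity}.

In Section~\ref{Isogeny} we classify fusion categories, and also non-degenerate braided fusion categories, up to isogeny. We end with an example coming from $sl(2)$.

\section{Preliminaries}\label{Preliminaries}

All categories are linear over an algebraically closed field $\Bbbk$ of characteristic zero.

\subsection{Fusion categories}\label{prelim fusion}

We write $\cO(\B)$ for the set of isomorphism classes of simple objects of a fusion category $\B$, and $\Z(\B)$ for its Drinfeld center. The subcategory $\B_{pt}$ is generated by the invertible objects, and $\B_{ad}$ by the objects $X\ot X^*$ with $X$ simple. The \emph{image} of a tensor functor $F$ consists of the subobjects of the objects $F(X)$. If it is the whole target, $F$ is \emph{surjective}.

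Two fusion categories are Morita equivalent if and only if their centers are braided equivalent \cite[Theorem 3.1]{ENO1}. A \emph{$G$-extension} of $\D$ is a faithfully $G$-graded fusion category with trivial component $\D$. A fusion category is \emph{weakly group-theoretical} if it is Morita equivalent to an iterated group extension of $\Vect$. This property passes to Morita equivalent categories, group extensions, and fusion subcategories \cite[Proposition 4.1]{ENO1}.

\subsection{Factorizations and exact sequences}\label{prelim exact}

Let $\A,\C\subset\B$ be fusion subcategories. One writes $\B=\A\C$, and speaks of a \emph{factorization}, if every simple object of $\B$ is contained in some $X\ot Y$ with $X\in\A$ and $Y\in\C$. By \cite[Corollary 3.3]{G} this is equivalent to
\begin{equation}\label{factorization dim}
\FP(\B)\FP(\A\cap\C)=\FP(\A)\FP(\C).
\end{equation}
The factorization is \emph{exact} if $\A\cap\C=\Vect$.

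Now let $\A\subset\B$ and $\C$ be fusion categories, and let $\M$ be an indecomposable $\A$-module category. An \emph{exact sequence}
\begin{equation}\label{exact sequence}
\A\to\B\to\C\bt\End(\M)
\end{equation}
is given by a surjective tensor functor $\B\to\C\bt\End(\M)$ extending the action of $\A$ on $\M$, subject to $\FP(\B)=\FP(\A)\FP(\C)$, see \cite{EG}. The case $\M=\Vect$ is that of \cite{BN}. We only need two facts, both from \cite[Theorem 4.1]{G}. First, an exact factorization $\B=\A\C$ gives an exact sequence \eqref{exact sequence}. Second, given \eqref{exact sequence}, some category Morita equivalent to $\B$ has an exact factorization whose factors are Morita equivalent to $\A$ and $\C$.

\subsection{Braided fusion categories}\label{prelim braided}

Let $\C$ be a braided fusion category with braiding $c$, and let $\C^\rev$ be $\C$ with the reverse braiding. The \emph{monodromy} of $X$ and $Y$ is $c_{Y,X}c_{X,Y}$. The objects \emph{centralize} each other if it is the identity. The centralizer of a subcategory $\D$ is denoted $\D'$. We call $\C'$ the \emph{symmetric center}, and $\C$ is \emph{non-degenerate} if $\C'=\Vect$. In that case $\D''=\D$ for all fusion subcategories $\D$. For arbitrary $\C$ and non-degenerate $\D\subset\C$ one has $\C\cong\D\bt\D'$. See \cite{Mu} and \cite[Corollary 3.11, Theorem 3.13]{DGNO}.

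A symmetric fusion category is \emph{Tannakian} if it is braided equivalent to $\Rep(G)$. The finite group $G$ is then unique up to isomorphism, and the fusion subcategories are the $\Rep(G/N)$ with $N$ normal. By \cite{De}, every symmetric fusion category has a braided functor to $\sVec$ under which each simple object becomes purely even or purely odd. The even objects form the largest Tannakian subcategory.

Following \cite{DGNO}, we call $\C$ \emph{anisotropic} if $\Vect$ is its only Tannakian subcategory. The anisotropic symmetric categories are $\Vect$ and $\sVec$.

\begin{lemma}\label{trivial intersection}
Let $\E,\F\subset\C$ be fusion subcategories with $\E\cap\F=\Vect$. Then $\ot:\E\bt\F\to\C$ is fully faithful, and $\E_{ad}$ centralizes $\F$.
\end{lemma}

\begin{proof}
The first statement is \cite[Lemma 3.7]{G}. It implies that the monodromies of a simple $Y\in\F$ with a simple $X\in\E$ and with $X^*$ are scalars. So the monodromy of $Y$ with $X\ot X^*$ is a scalar, and this scalar is $1$ because $\be\subset X\ot X^*$.
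\end{proof}

\subsection{\'Etale algebras}\label{prelim etale}

An algebra $A\in\C$ is \emph{\'etale} if it is commutative and separable, and \emph{connected} if $\Hom(\be,A)=\Bbbk$. For connected \'etale $A$, the right $A$-modules form a fusion category $\C_A$, and $F_A(X)=X\ot A$ is a surjective tensor functor $\C\to\C_A$. The local (dyslectic) modules form a braided fusion subcategory $\C_A^0$, whose braiding is induced by $c$. The following facts are in \cite[Sections 3 and 4]{DMNO}. For (E2) see also \cite[Section 4]{FFRS}.

\begin{enumerate}
\item[(E1)] The module $F_A(X)$ is local if and only if $X$ centralizes $A$. On a subcategory centralizing $A$ the functor $F_A$ is braided.
\item[(E2)] Connected \'etale algebras $B$ in $\C_A^0$ are the same as connected \'etale algebras in $\C$ containing $A$, and $(\C_A^0)_B^0\cong\C_B^0$.
\item[(E3)] Up to equivalence, the surjective braided functors out of $\C$ are the functors $F_A:\C\to\C_A=\C_A^0$ with $A\in\C'$.
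\item[(E4)] If $\C$ is non-degenerate, then $\C_A^0$ is non-degenerate and has dimension $\FP(\C)/\FP(A)^2$. If $\C_A^0=\Vect$, then $A$ is called \emph{Lagrangian}, and $\C\cong\Z(\C_A)$.
\item[(E5)] The center $\Z(\B)$ has a canonical Lagrangian algebra $L$ with $\Z(\B)_L\cong\B$. There is an anti-isomorphism $\A\mapsto L_\A$ from the lattice of fusion subcategories of $\B$ to the lattice of \'etale subalgebras of $L$. The category $\A$ consists of the $L$-modules that are local over $L_\A$, and $\FP(L_\A)=\FP(\B)/\FP(\A)$.
\end{enumerate}

\begin{lemma}\label{centralizing free}
Let $Y\in\C$ centralize $A$ and let $M\in\C_A^0$. Then $M$ centralizes $F_A(Y)$ in $\C_A^0$ if and only if it centralizes $Y$ in $\C$.
\end{lemma}

\begin{proof}
The unit of $A$ induces an isomorphism $M\ot Y\to M\ot_A F_A(Y)$. By naturality of $c$, it intertwines the two monodromies.
\end{proof}

We need the following part of the description of \'etale algebras in a product.

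\begin{theorem}[{\cite[Section 3.2, Theorem 3.6]{DNO}}]\label{Goursat}
Let $\C_1,\C_2$ be braided fusion categories. If $\phi:\D_1\to\D_2$ is a braided equivalence between fusion subcategories $\D_i\subset\C_i$, then
\[
A(\phi)=\bigoplus_{X\in\cO(\D_1)}X^*\bt\phi(X)
\]
is a connected \'etale algebra in $\C_1\bt\C_2^\rev$. Every connected \'etale algebra with no non-trivial simple subobject of the form $X\bt\be$ or $\be\bt X$ is one of the $A(\phi)$.
\end{theorem}

\subsection{Reduction along a Tannakian subcategory}\label{prelim reduction}

Let $\E=\Rep(G)\subset\C$ be Tannakian and let $R=\Fun(G)\in\E$ be the algebra of functions on $G$. The \emph{reduction} of $\C$ along $\E$ is
\[
\C\dd\E=\C_R^0.
\]
The functor $F_R$ takes objects of $\E$ to multiples of the unit. So, by Lemma~\ref{centralizing free}, the local $R$-modules are precisely the $R$-modules lying in $\E'$. Thus $\C\dd\E$ is the de-equivariantization of $\E'$. It has dimension $\FP(\E')/|G|$, and $F_R:\E'\to\C\dd\E$ is a surjective braided functor.

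Let $H\subset G$ be a subgroup and let $A=\Fun(G/H)\subset R$. Then $\C_A^0$ contains $\E_A\cong\Rep(H)$, in which $R$ becomes $\Fun(H)$. By (E2),
\begin{equation}\label{stages}
\C_A^0\dd\Rep(H)\cong\C\dd\E.
\end{equation}
If $H$ is normal, then $\C_A^0=\C\dd\Rep(G/H)$.

\begin{theorem}[{\cite[Theorem 1.3]{ENO1}}]\label{ENO}
A fusion category $\B$ is Morita equivalent to a $G$-extension of $\D$ if and only if $\Z(\B)$ has a Tannakian subcategory $\E\cong\Rep(G)$ with $\Z(\B)\dd\E\cong\Z(\D)$.
\end{theorem}

\subsection{Slightly degenerate categories and Witt groups}\label{prelim slight}

A braided fusion category $\K$ is \emph{slightly degenerate} if $\K'=\sVec$. We denote the non-trivial simple object of $\sVec$ by $\delta$. Then $\delta\ot X\not\cong X$ for all simple $X\in\K$, see \cite[Section 2.2]{DNO}.

The product $\K_1\bts\cdots\bts\K_n$ of slightly degenerate categories over $\sVec$ is the reduction of $\K_1\bt\cdots\bt\K_n$ along the largest Tannakian subcategory of its symmetric center. It receives a surjective braided functor from $\K_1\bt\cdots\bt\K_n$. It contains the $\K_i$ as mutually centralizing subcategories with a common $\sVec$. Each of its simple objects has the form $X_1\ot\cdots\ot X_n$ with $X_i\in\K_i$ simple, see the proof of \cite[Proposition 4.11]{DNO}.

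\begin{definition}
A braided fusion category $\X$ is \emph{s-simple} if it is slightly degenerate, is not pointed, and has no fusion subcategory strictly between $\X'$ and $\X$.
\end{definition}

This is the notion of \cite{DNO}, with slight degeneracy made part of the definition.

\begin{theorem}[{\cite[Theorem 4.13]{DNO}}]\label{decomposition}
Let $\K$ be anisotropic and slightly degenerate. Then $\K_{pt}$ is slightly degenerate, and $\K\cong\K_{pt}\bts\X_1\bts\cdots\bts\X_n$ for some s-simple $\X_1,\dots,\X_n$, $n\geq0$.
\end{theorem}

We write Witt groups additively. A non-degenerate category $\C$ has a class $[\C]$ in the Witt group $\W$, whose operation comes from $\bt$. One has $[\C^\rev]=-[\C]$ and $[\C_A^0]=[\C]$. Moreover, $[\C]=0$ if and only if $\C$ is the center of a fusion category \cite[Section 5]{DMNO}.

Similarly, a slightly degenerate category $\K$ has a class in the group $s\W$, whose operation comes from $\bts$, and $[\K^\rev]=-[\K]$. Here $[\K]=0$ if and only if $\K$ is equivalent to the centralizer of a copy of $\sVec$ in the center of a fusion category \cite[Proposition 5.6]{DNO}. The classes of pointed categories form a subgroup $s\W_{pt}$. By \cite[Proposition 5.18]{DNO}, the quotient $s\W/s\W_{pt}$ is generated by classes of s-simple categories. It is the direct sum of an elementary abelian $2$-group and a free abelian group of countable rank.

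\section{Composition series}\label{Series}

\subsection{Braided fusion categories}

\begin{definition}
A \emph{Tannakian series} of a braided fusion category $\C$ is a sequence $\C=\C_0,\C_1,\dots,\C_r$ together with Tannakian subcategories $\Rep(G_i)\subset\C_{i-1}$, such that each $G_i$ is a simple group, $\C_i\cong\C_{i-1}\dd\Rep(G_i)$, and $\C_r$ is anisotropic.
\end{definition}

Such a series exists. Indeed, a minimal non-trivial Tannakian subcategory is $\Rep(G)$ with $G$ simple, and reduction along it at least halves the dimension.

\begin{theorem}\label{JH braided}
The braided equivalence class of $\C_r$, and the groups $G_1,\dots,G_r$ up to order and isomorphism, depend only on $\C$.
\end{theorem}

\begin{proof}
As in the classical proof and in \cite{N2}, we compare first steps. We use induction on the integer part of $\log_2\FP(\C)$. An anisotropic category has only the series of length zero. Otherwise, consider two series beginning with $\E=\Rep(G)$ and $\F=\Rep(H)$. If $\E=\F$, apply the induction hypothesis to $\C\dd\E$. So let $\E\neq\F$. Then $\E\cap\F=\Vect$, since $G$ and $H$ are simple. Let $\cH$ be the subcategory generated by $\E$ and $\F$.

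Suppose that $\E$ centralizes $\F$. By Lemma~\ref{trivial intersection}, $\cH\cong\Rep(G\times H)$ is Tannakian. By \eqref{stages}, $\C\dd\cH$ is a reduction of $\C\dd\E$ along $\Rep(H)$, and also a reduction of $\C\dd\F$ along $\Rep(G)$. Fix a Tannakian series of $\C\dd\cH$, and apply the induction hypothesis to $\C\dd\E$ and $\C\dd\F$. It shows that both given series end in the same category as the fixed one, and that the groups of each are $G$, $H$, and the groups of the fixed series.

Suppose that $\E$ does not centralize $\F$. Lemma~\ref{trivial intersection} gives $\E_{ad}\neq\E$. Hence $\E_{ad}=\Vect$, so $\E$ is pointed and $G$ has prime order. The same holds for $H$. The monodromy is a non-trivial bicharacter $\cO(\E)\times\cO(\F)\to\Bbbk^\times$. Therefore it is a perfect pairing, and $G\cong H$. Since $\E$ and $\F$ are symmetric, it follows that $\cH$ is non-degenerate and that each of $\E$, $\F$ is its own centralizer in $\cH$. So $\C\cong\cH\bt\cH'$ and
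\[
\C\dd\E\cong\cH'\cong\C\dd\F.
\]
The induction hypothesis for $\cH'$ finishes the proof.
\end{proof}

We denote $\C_r$ by $\C^\an$, and we write $\C\approx\D$ if $\C^\an\cong\D^\an$.

\begin{corollary}\label{approx}
Let $\C,\D,\N$ be braided fusion categories.
\begin{enumerate}
\item[(i)] $\C\dd\E\approx\C$ for every Tannakian subcategory $\E\subset\C$.
\item[(ii)] If $\C\approx\D$, then $\C\bt\N\approx\D\bt\N$.
\item[(iii)] If there is a surjective braided functor $\C\to\D$, then $\C\approx\D$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $\E=\Rep(G)$ with $G\neq1$, and let $H$ be a maximal proper normal subgroup of $G$. Then $\C\dd\Rep(G/H)$ is the first step of a Tannakian series, so $\C\dd\Rep(G/H)\approx\C$. Now use \eqref{stages} and induction on $|G|$.

(ii) We have $(\C\dd\E)\bt\N\cong(\C\bt\N)\dd\E$. So $\C\bt\N\approx\C^\an\bt\N$ by (i).

(iii) By (E3), $\D\cong\C_A^0$ with $A\in\C'$. Under a braided functor $\C'\to\sVec$, the algebra $A$ becomes a separable supercommutative algebra. Its odd part generates a nilpotent ideal and therefore vanishes. So $A$ lies in the largest Tannakian subcategory $\E=\Rep(G)$ of $\C'$. Being connected and \'etale, it is the algebra of functions on a transitive $G$-set $G/H$. By (i) and \eqref{stages},
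\[
\D\approx\D\dd\Rep(H)\cong\C\dd\E\approx\C.\qedhere
\]
\end{proof}

\subsection{Fusion categories}

\begin{definition}
A fusion category is \emph{reduced} if it is not Morita equivalent to a $G$-extension with $G\neq1$. A \emph{composition series} of a fusion category $\B$ consists of fusion categories $\B=\B_0,\B_1,\dots,\B_r$ and finite simple groups $G_1,\dots,G_r$, such that $\B_{i-1}$ is Morita equivalent to a $G_i$-extension of $\B_i$, and $\B_r$ is reduced.
\end{definition}

\begin{theorem}\label{JH}
Every fusion category $\B$ has a composition series. The Morita class of $\B_r$, and the groups $G_1,\dots,G_r$ up to order and isomorphism, depend only on the Morita class of $\B$. Moreover, $\Z(\B_r)\cong\Z(\B)^\an$.
\end{theorem}

\begin{proof}
A reduction of a center has Witt class zero, so it is again a center. By Theorem~\ref{ENO}, a fusion category is therefore reduced if and only if its center is anisotropic. For the same reason, the Tannakian series of $\Z(\B)$ are exactly the sequences $\Z(\B_0),\dots,\Z(\B_r)$ coming from composition series, with the same groups. It remains to apply Theorem~\ref{JH braided}.
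\end{proof}

We write $\B^\red$ for $\B_r$. Fusion categories $\A$ and $\B$ will be called \emph{isogenous} if $\Z(\A)\approx\Z(\B)$, that is, if $\A^\red$ and $\B^\red$ are Morita equivalent.

By Theorem~\ref{ENO} and Corollary~\ref{approx}(i), a group extension of $\D$ is isogenous to $\D$. In the other direction, a composition series links $\B$ to $\B^\red$. Hence isogeny is the equivalence relation generated by Morita equivalence and group extension. The isogeny class of $\Vect$ consists of the weakly group-theoretical categories.

\section{The divisor of a fusion category}\label{Divisor}

\subsection{Products of s-simple categories}

The next lemma is a converse to Theorem~\ref{decomposition}. Its proof is the argument used for uniqueness in \cite[Theorem 4.13]{DNO}, which does not need anisotropy.

\begin{lemma}\label{subcategories}
Let $\K=\cP\bts\X_1\bts\cdots\bts\X_n$, where $\cP$ is pointed and slightly degenerate and the $\X_i$ are s-simple.
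\begin{enumerate}
\item[(i)] A fusion subcategory $\D\subset\K$ containing $\sVec$ either lies in $\cP$ or contains one of the $\X_i$.
\item[(ii)] Every symmetric subcategory of $\K$ lies in $\cP$. Hence $\K$ is slightly degenerate, and it is anisotropic if $\cP$ is.
\item[(iii)] The $\X_i$ are distinct, and they are the only s-simple subcategories of $\K$ containing $\K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y=P\ot X_1\ot\cdots\ot X_n$ be a simple object of $\D$ outside $\cP$. Then $X_i\notin\sVec$ for some $i$. Since $(\X_i)_{pt}=\sVec$, this $X_i$ is not invertible. The object $X_i\ot X_i^*$ is contained in $Y\ot Y^*$, so it lies in $\D\cap\X_i$. It has dimension greater than $1$, contains $\be$ once, and does not contain $\delta$. So it is not in $\sVec$. By s-simplicity, $\D\cap\X_i=\X_i$.

(ii) A symmetric subcategory stays symmetric when $\delta$ is adjoined, and no $\X_i$ is symmetric. So the first claim follows from (i). In particular, $\K'\subset\cP\cap\cP'=\sVec$.

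(iii) For $i\neq j$ we have $\X_i\cap\X_j\subset\X_i\cap\X_i'=\sVec$. An s-simple subcategory containing $\K'$ is not pointed. By (i) it contains some $\X_i$, and so equals it.
\end{proof}

\begin{proposition}\label{factors}
Let $\C$ be a braided fusion category. Then $(\C\bt\sVec)^\an$ is slightly degenerate. There are a pointed braided fusion category $\cP$ and s-simple categories $\X_1,\dots,\X_n$ such that
\begin{equation}\label{isogeny decomposition}
\C\bt\sVec\approx\cP\bt\sVec\bt\X_1\bt\cdots\bt\X_n.
\end{equation}
In any such relation the $\X_i$ are, up to order and braided equivalence, the s-simple subcategories of $(\C\bt\sVec)^\an$ that contain its symmetric center.
\end{proposition}

\begin{proof}
Suppose that $\sVec\subset\N'$, and let $\E\subset\N$ be Tannakian. The surjective braided functor $\E'\to\N\dd\E$ takes $\delta$ to an invertible object of the symmetric center with self-braiding $-1$. So the symmetric center of $\N\dd\E$ again contains $\sVec$. It follows that the symmetric center of $\K=(\C\bt\sVec)^\an$ contains $\sVec$. Being anisotropic, it equals $\sVec$.

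Theorem~\ref{decomposition} now gives a surjective braided functor
\[
\K_{pt}\bt\sVec\bt\X_1\bt\cdots\bt\X_n\to\K,
\]
and \eqref{isogeny decomposition} follows from Corollary~\ref{approx}(iii).

Conversely, assume \eqref{isogeny decomposition} and put $\Q=(\cP\bt\sVec)^\an$. This category is anisotropic and slightly degenerate. It is also pointed, because reductions of pointed categories are pointed. By Corollary~\ref{approx},
\[
\C\bt\sVec\approx\Q\bts\X_1\bts\cdots\bts\X_n.
\]
The right side is anisotropic by Lemma~\ref{subcategories}(ii), so it is equivalent to $\K$. Lemma~\ref{subcategories}(iii) identifies the $\X_i$.
\end{proof}

\subsection{Definition and first properties}

Let $\Div$ be the free abelian group with one generator $(\X)$ for each braided equivalence class of s-simple categories. An element of $\Div$ is \emph{effective} if its coefficients are non-negative.

\begin{definition}
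For a braided fusion category $\C$ put $\partial(\C)=(\X_1)+\dots+(\X_n)$, with the $\X_i$ as in \eqref{isogeny decomposition}. The \emph{divisor} of a fusion category $\B$ is
\[
\dv(\B)=\partial(\Z(\B)).
\]
\end{definition}

\begin{proposition}\label{properties}
Let $\C$ and $\D$ be braided fusion categories.
\begin{enumerate}
\item[(i)] If $\C\approx\D$, then $\partial(\C)=\partial(\D)$. This applies whenever there is a surjective braided functor $\C\to\D$.
\item[(ii)] $\partial(\C\bt\D)=\partial(\C)+\partial(\D)$.
\item[(iii)] $\partial(\C)=0$ if $\C$ is pointed, and $\partial(\C)=(\C)$ if $\C$ is s-simple.
\item[(iv)] If $\C$ is non-degenerate and $\D\subset\C$ is any fusion subcategory, then
\[
\partial(\C)=\partial(\D)+\partial(\D').
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (i)--(iii) follow from Proposition~\ref{factors} and Corollary~\ref{approx}. For (ii), multiply the two relations \eqref{isogeny decomposition} and use $\sVec\bt\sVec\approx\sVec$.

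(iv) The symmetric category $\E=\D\cap\D'$ is the centralizer of the subcategory generated by $\D$ and $\D'$. That subcategory is therefore $\E'$. So $\ot:\D\bt\D'\to\E'$ is a surjective braided functor, and $\partial(\E')=\partial(\D)+\partial(\D')$.

Let $\F$ be the largest Tannakian subcategory of $\E\bt\sVec$. For each simple $X\in\E$ it contains either $X\bt\be$ or $X\bt\delta$. So the centralizer of $\F$ in $\C\bt\sVec$ is $\E'\bt\sVec$, and there is a surjective braided functor $\E'\bt\sVec\to(\C\bt\sVec)\dd\F$. By Corollary~\ref{approx}, $\E'\bt\sVec\approx\C\bt\sVec$. Thus $\partial(\E')=\partial(\C)$.
\end{proof}

In particular, isogenous fusion categories have the same divisor, and $\dv(\A\bt\B)=\dv(\A)+\dv(\B)$.

\section{Additivity of the divisor}\label{Additivity}

\subsection{\'Etale algebras that centralize each other}

We first show that the effect of an \'etale algebra on $\partial$ does not depend on the ambient category.

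\begin{lemma}\label{transport}
Let $F:\D\to\C$ be a braided functor between braided fusion categories, with $\C$ non-degenerate. Let $A\in\D$ be a connected \'etale algebra such that $F(A)$ is connected. Then
\[
\partial(\C)-\partial(\C^0_{F(A)})=\partial(\D)-\partial(\D_A^0).
\]
\end{lemma}

\begin{proof}
Assume first that $F$ is the inclusion of a subcategory. Since $\D'$ centralizes $A$, the functor $F_A:\D'\to\C_A^0$ is braided. Its image $\N$ satisfies $\partial(\N)=\partial(\D')$. By Lemma~\ref{centralizing free}, the centralizer of $\N$ in $\C_A^0$ consists of the local modules lying in $\D''=\D$, so it is $\D_A^0$. Proposition~\ref{properties}(iv), applied to $\C$ and to $\C_A^0$, gives
\[
\partial(\C)=\partial(\D)+\partial(\D'),\qquad
\partial(\C_A^0)=\partial(\D_A^0)+\partial(\D').
\]
Subtracting proves this case.

In general, let $\bar\D\subset\C$ be the image of $F$, so that $\partial(\bar\D)=\partial(\D)$. By the first case, it suffices to show that $\partial(\bar\D^0_{F(A)})=\partial(\D_A^0)$. By (E3) we may identify $\D\to\bar\D$ with $F_R:\D\to\D_R^0$, where $R$ lies in the symmetric center of $\D$. Then $F(A)=A\ot R$ is a connected \'etale algebra in $\D$ containing both $R$ and $A$. By (E2),
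\[
\bar\D^0_{F(A)}\cong\D^0_{A\ot R}\cong(\D_A^0)^0_{A\ot R}.
\]
As an $A$-module, $A\ot R$ is isomorphic to $F_A(R)$. By Lemma~\ref{centralizing free} it lies in the symmetric center of $\D_A^0$. So (E3) gives a surjective braided functor $\D_A^0\to\bar\D^0_{F(A)}$, and Proposition~\ref{properties}(i) applies.
\end{proof}

\begin{proposition}\label{two algebras}
Let $A_1,A_2$ be connected \'etale algebras in a non-degenerate braided fusion category $\C$. Suppose that they centralize each other and that $A_1\ot A_2$ is connected. Then
\[
\partial(\C)+\partial(\C^0_{A_1\ot A_2})=\partial(\C^0_{A_1})+\partial(\C^0_{A_2}).
\]
\end{proposition}

\begin{proof}
The fusion subcategory $\D$ generated by $A_1$ centralizes $A_2$. Apply Lemma~\ref{transport} to the inclusion $\D\subset\C$ and to the functor $F_{A_2}:\D\to\C^0_{A_2}$. Using (E2), we get
\[
\partial(\C)-\partial(\C^0_{A_1})=\partial(\D)-\partial(\D^0_{A_1})
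=\partial(\C^0_{A_2})-\partial(\C^0_{A_1\ot A_2}).\qedhere
\]
\end{proof}

\subsection{Factorizations and exact sequences}

Let $\B$ be a fusion category. We use the notation of (E5).

\begin{lemma}\label{center of sub}
For a fusion subcategory $\A\subset\B$ one has $\Z(\B)^0_{L_\A}\cong\Z(\A)$.
\end{lemma}

\begin{proof}
By (E2), $L$ is a Lagrangian algebra in $\Z(\B)^0_{L_\A}$. Its modules there are the $L$-modules that are local over $L_\A$, and these form the category $\A$. Now apply (E4).
\end{proof}

\begin{lemma}\label{factorization algebras}
If $\B=\A\C$, then $L_\A$ and $L_\C$ centralize each other, and multiplication is an isomorphism of algebras $L_\A\ot L_\C\cong L_{\A\cap\C}$.
\end{lemma}

\begin{proof}
Make $L_\A\ot L_\C$ an algebra using the braiding. It is separable, being the image of the separable algebra $L_\A\bt L_\C$ under the tensor functor $\ot:\Z(\B)\bt\Z(\B)\to\Z(\B)$. Since $L$ is commutative, the multiplication $\mu:L_\A\ot L_\C\to L$ is a homomorphism of algebras. A quotient of a separable algebra is separable, so the image of $\mu$ is an \'etale subalgebra of $L$. It is the smallest one containing $L_\A$ and $L_\C$. By (E5) it equals $L_{\A\cap\C}$.

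By \eqref{factorization dim},
\[
\FP(L_\A\ot L_\C)=\frac{\FP(\B)^2}{\FP(\A)\FP(\C)}=\FP(L_{\A\cap\C}).
\]
So $\mu$ is a monomorphism. Commutativity of $L$, used twice, gives $\mu\,c_{L_\C,L_\A}c_{L_\A,L_\C}=\mu$. Hence the monodromy is the identity.
\end{proof}

\begin{theorem}\label{additivity}
\begin{enumerate}
\item[(i)] For every factorization $\B=\A\C$ of a fusion category,
\[
\dv(\B)+\dv(\A\cap\C)=\dv(\A)+\dv(\C).
\]
\item[(ii)] For every exact sequence \eqref{exact sequence}, $\dv(\B)=\dv(\A)+\dv(\C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{factorization algebras}, Proposition~\ref{two algebras} applies to the algebras $L_\A,L_\C\in\Z(\B)$. By Lemma~\ref{center of sub}, the four categories in it are the centers of $\B$, $\A\cap\C$, $\A$, and $\C$. This proves (i). The divisor is a Morita invariant, so (ii) follows from (i) and Section~\ref{prelim exact}.
\end{proof}

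This gives the Jordan--H\"older property for exact sequences.

\begin{corollary}\label{JH exact}
Let $\B$ be taken apart in finitely many steps. In each step a category is replaced by a Morita equivalent one, by the trivial component of a grading, or by the categories $\A$ and $\C$ of an exact sequence in which it is the middle term. If $\B_1,\dots,\B_m$ are the resulting categories, then $\sum_j\dv(\B_j)=\dv(\B)$. In particular, the combined list of s-simple factors of the $\B_j$ does not depend on the steps chosen. \qed
\end{corollary}

\section{Fusion categories up to isogeny}\label{Isogeny}

\subsection{Completeness of the divisor}

\begin{lemma}\label{extension}
Let $\C$ be a non-degenerate braided fusion category. There is a non-degenerate braided fusion category $\M$, with $\M\approx\C$ and $[\M]=[\C]$ in $\W$, which contains a copy of $\sVec$ whose centralizer is $(\C\bt\sVec)^\an$.
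\end{lemma}

\begin{proof}
The category $\T=\Z(\Vect_{\mathbb{Z}/2\mathbb{Z}})$ satisfies $\T\approx\Vect$ and $[\T]=0$. It contains a copy of $\sVec$ equal to its own centralizer. So the centralizer of this $\sVec$ in $\C\bt\T$ is $\C\bt\sVec$.

Let $\M$ be any non-degenerate category containing $\sVec$ with centralizer $\N$, and let $\E\subset\N$ be Tannakian. Then $\sVec\subset\E'$ embeds into $\M\dd\E$. By Lemma~\ref{centralizing free}, its centralizer there is $\N\dd\E$. Start with $\C\bt\T$ and repeat this along a Tannakian series of $\C\bt\sVec$. Each step preserves the Witt class and the class modulo $\approx$.
\end{proof}

\begin{theorem}\label{complete}
Let $\C_1,\C_2$ be non-degenerate braided fusion categories. Then $\C_1\approx\C_2$ if and only if $\partial(\C_1)=\partial(\C_2)$ and $[\C_1]=[\C_2]$ in $\W$.
\end{theorem}

\begin{proof}
Reductions preserve both invariants, so the conditions are necessary. Assume that they hold. Let $\M_i\supset\K_i=(\C_i\bt\sVec)^\an$ be as in Lemma~\ref{extension}. It is enough to prove that $\M_1\cong\M_2$.

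By Theorem~\ref{decomposition}, $\K_i=\cP_i\bts\Y_i$, where $\cP_i$ is pointed and $\Y_i$ is the product over $\sVec$ of the s-simple factors. An empty product is $\sVec$. The equality $\partial(\C_1)=\partial(\C_2)$ gives a braided equivalence $\phi:\Y_1\to\Y_2$. The centralizer of $\Y_i$ in $\M_i$ lies in $\K_i$, contains $\sVec$, and contains no s-simple factor. By Lemma~\ref{subcategories}(i) it lies in $\cP_i$.

Put $\M=\M_1\bt\M_2^\rev$, and let $A=A(\phi)\in\M$ be the algebra of Theorem~\ref{Goursat}. Since $[\M_A^0]=[\M]=0$, the category $\M_A^0$ is a center, so it has a Lagrangian algebra. By (E2), $\M$ has a Lagrangian algebra $B$ containing $A$.

Let $X\bt\be$ be a simple subobject of $B$, with inclusion $j$. We claim that $X\cong\be$. The $A$-module $F_A(X\bt\be)$ is simple, because its endomorphism space is
\[
\Hom(X\bt\be,\,(X\bt\be)\ot A)
=\bigoplus_{Y\in\cO(\Y_1)}\Hom(X,X\ot Y^*)\ot\Hom(\be,\phi(Y))=\Bbbk.
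\]
The morphism $j$ extends to a non-zero homomorphism from this module to the local $A$-module $B$. So $F_A(X\bt\be)$ is local. By (E1), $X\bt\be$ centralizes $A$, which means that $X$ centralizes $\Y_1$. Thus $X\in\cP_1$, and in particular $X$ is invertible.

Let $m$ be the multiplication of $B$. Then $m(j\ot\id_B)$ is a non-zero homomorphism between the simple $B$-modules $(X\bt\be)\ot B$ and $B$. It is therefore an isomorphism, and so $m(j\ot j)\neq0$. Since $B$ is commutative, the scalar $c_{X,X}$ equals $1$. Hence $X$ generates a pointed subcategory of $\K_1$ with trivial quadratic form, and such a subcategory is Tannakian. As $\K_1$ is anisotropic, the claim follows.

The same argument applies to subobjects of the form $\be\bt X$. By Theorem~\ref{Goursat}, $B=A(\psi)$ for a braided equivalence $\psi:\D_1\to\D_2$ between subcategories $\D_i\subset\M_i$. Since $B$ is Lagrangian,
\[
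\FP(\D_1)\FP(\D_2)=\FP(B)^2=\FP(\M_1)\FP(\M_2).
\]
So $\D_i=\M_i$, and $\psi$ is the required equivalence.
\end{proof}

Centers have Witt class zero, so we obtain the following.

\begin{corollary}\label{complete fusion}
Two fusion categories are isogenous if and only if they have the same divisor. In particular, $\B$ is weakly group-theoretical if and only if $\dv(\B)=0$. \qed
\end{corollary}

\begin{corollary}\label{products}
Let $\B=\A\C$ be any factorization. Then $\B\bt(\A\cap\C)$ is isogenous to $\A\bt\C$. The category $\B$ is weakly group-theoretical if and only if $\A$ and $\C$ are.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{additivity} and Corollary~\ref{complete fusion}. If $\dv(\A)=\dv(\C)=0$, then the effective divisors $\dv(\B)$ and $\dv(\A\cap\C)$ have sum zero, so both vanish. The converse holds for arbitrary subcategories, see Section~\ref{prelim fusion}.
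\end{proof}

\begin{remark}
Let a semisimple Hopf algebra $H$ be the product of two Hopf subalgebras $H_1$ and $H_2$, with no condition on $H_1\cap H_2$. Multiplication $H_1\ot H_2\to H$ is a surjection of comodules, so the comodule categories form a factorization. Hence the category of $H$-comodules is weakly group-theoretical as soon as this holds for $H_1$ and $H_2$.
\end{remark}

\subsection{Additive invariants}

The groups of Theorem~\ref{JH} are not preserved by exact sequences, as the example in the Introduction shows. The same example explains why Corollary~\ref{JH exact} cannot be refined.

Call a function $\lambda$ from fusion categories to an abelian group \emph{additive} if it is Morita invariant, satisfies $\lambda(\B)=\lambda(\A)+\lambda(\C)$ for every exact sequence \eqref{exact sequence}, and satisfies $\lambda(\B)=\lambda(\D)+\lambda(\Vect_G)$ for every $G$-extension $\B$ of $\D$. Both $\log\FP$ and $\dv$ are additive.

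\begin{corollary}\label{universal}
If $\lambda$ is additive, then $\lambda(\B)$ is determined by $\FP(\B)$ and $\dv(\B)$.
\end{corollary}

\begin{proof}
Take a composition series of $\B$ and put $G=G_1\times\dots\times G_r$. Then $\lambda(\B)=\lambda(\B^\red)+\lambda(\Vect_G)$. The divisor determines the Morita class of $\B^\red$, and $\FP(\B)$ then determines $n=|G|$. The regular action of $G$ gives an exact factorization $S_n=G\cdot S_{n-1}$ of the symmetric group. So $\lambda(\Vect_G)=\lambda(\Vect_{S_n})-\lambda(\Vect_{S_{n-1}})$ depends only on $n$.
\end{proof}

\subsection{The Witt group as a class group}

By Corollary~\ref{complete fusion}, the isogeny classes of fusion categories form a commutative monoid under $\bt$ which embeds into $\Div$. Let $\mathsf{I}$ be its group of fractions. Let
\[
w:\Div\to s\W/s\W_{pt}
\]
be the homomorphism taking $(\X)$ to the class of $\X$.

\begin{theorem}\label{class group}
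An effective $D\in\Div$ is the divisor of a fusion category if and only if $w(D)=0$. Thus $\dv$ is a bijection from the Morita classes of reduced fusion categories to the effective elements of $\ker w$, and the sequence
\[
0\to\mathsf{I}\xrightarrow{\ \dv\ }\Div\xrightarrow{\ w\ }s\W/s\W_{pt}\to0
\]
is exact.
\end{theorem}

\begin{proof}
Let $\B$ be a fusion category and let $\K=(\Z(\B)\bt\sVec)^\an$. By Lemma~\ref{extension}, $\K$ is the centralizer of $\sVec$ in a non-degenerate category of Witt class zero, that is, in a center. So $[\K]=0$ in $s\W$. Theorem~\ref{decomposition} gives $w(\dv(\B))=0$.

Conversely, let $D=(\X_1)+\dots+(\X_n)$ satisfy $w(D)=0$. Choose a pointed slightly degenerate $\cP$ such that $\K=\cP\bts\X_1\bts\cdots\bts\X_n$ has class zero in $s\W$. Then $\K$ is the centralizer of $\sVec$ in some $\Z(\B)$. By Proposition~\ref{properties},
\[
\dv(\B)=\partial(\sVec)+\partial(\K)=\partial(\cP\bt\X_1\bt\cdots\bt\X_n)=D.
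\]
Together with Corollary~\ref{complete fusion}, this gives the bijection.

Any element of $\ker w$ becomes effective after adding elements $(\X)+(\X^\rev)$, which are themselves effective and lie in $\ker w$. So $\ker w$ is generated by divisors of fusion categories. Surjectivity of $w$ was recalled in Section~\ref{prelim slight}.
\end{proof}

\subsection{An example from $sl(2)$}

Call a fusion category \emph{irreducible} if it is not weakly group-theoretical and is not isogenous to a product of two categories that are not weakly group-theoretical. By induction on the number of terms of the divisor, every fusion category is isogenous to a product of irreducible ones. We show that these are not unique up to isogeny.

Let $\C(sl(2),k)$ be the modular category of integrable level $k$ modules over affine $sl(2)$. Let $\F$ be the integer spin part of $\C(sl(2),3)$, and let $\G$ be the reduction of $\C(sl(2),28)$ along its pointed part $\Rep(\mathbb{Z}/2\mathbb{Z})$. These categories are non-degenerate, are not pointed, and have ranks $2$ and $9$. By \cite[Section 5.5]{DNO}, neither has a fusion subcategory other than $\Vect$ and itself, and $[\F]=[\G]$ in $\W$.

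So $\F\bt\sVec$ and $\G\bt\sVec$ are s-simple. Let $f,g$ be the corresponding generators of $\Div$, and let $\bar f,\bar g$ be those of the reverse categories. Then $w(f)=w(g)=-w(\bar f)=-w(\bar g)$. This class is non-zero by \cite[Proposition 5.18 and Section 5.5]{DNO}.

Choose a fusion category $\A$ with $\Z(\A)\cong\G\bt\F^\rev$, and let $\A^\op$ be $\A$ with the opposite tensor product. Both $\A\bt\A^\op$ and $\F\bt\G$ have center $\F\bt\F^\rev\bt\G\bt\G^\rev$, so they are Morita equivalent. The divisors of the four factors are
\begin{align*}
\dv(\A)&=g+\bar f, & \dv(\A^\op)&=\bar g+f,\\
\dv(\F)&=f+\bar f, & \dv(\G)&=g+\bar g.
\end{align*}
By Theorem~\ref{class group}, none of $f,\bar f,g,\bar g$ is the divisor of a fusion category. Hence all four factors are irreducible. Comparing ranks, we see that $\dv(\A)$ differs from $\dv(\F)$ and $\dv(\G)$, so $\A$ is isogenous to neither $\F$ nor $\G$. The two factorizations are therefore different. They are two ways of pairing the same four composition factors $f,\bar f,g,\bar g$.

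\end{document}
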